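# Short proofs for square permutations and thin forest operads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that recognizing square permutations is NP-complete. The reduction adds two letters to a direct sum of four permutations, and its correctness follows from one observation applied twice. We also give a short proof that Koszul duality preserves the class of operads of thin forest posets. Both theorems are principal results of Giraudo's habilitation thesis *Operads in algebraic combinatorics*.

## Introduction

The thesis [Gir17] gathers ten chapters of research and does not designate a single main theorem. We take as our target the NP-completeness of square recognition, which Chapter 10 presents as its most important result. We also treat the operadic theorem that the general introduction singles out as the main result of Chapter 6. Both are proved in full.

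A permutation is a square if it splits into two order-isomorphic subwords. This notion comes from the supershuffle product of Vargas [Var14]. The corresponding recognition problem for words is NP-complete [RV13, BS14], and Giraudo and Vialette proved the same for permutations [GV16, GV18]. They start from the problem of deciding whether a pattern $\sigma$ occurs in a permutation $\pi$. Their reduction combines two copies of $\sigma$, two copies of $\pi$, and long monotone gadgets. Squares are then encoded by directed perfect matchings, and the possible arcs between gadgets are analyzed in a series of claims. Another route combines the hardness of binary shuffle squares, due to Bulteau and Vialette [BV20], with a correspondence from [GV16]. It moves the work into the theorem on binary words.

We keep the starting problem of Giraudo and Vialette, their idea of using four copies of $\sigma$ and $\pi$, and their idea of padding these with large letters. Our contribution is that two letters suffice to force the splitting. The monotone gadgets, the matchings, and the analysis of arcs all disappear. The only external result is the NP-completeness of pattern involvement [BBL98], which the original proof also uses.

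The second theorem, first published in [Gir16], gives an explicit isomorphism $\mathsf{As}(\mathcal Q^\perp)\simeq\mathsf{As}(\mathcal Q)^!$ for every thin forest poset $\mathcal Q$. Its proof computes two presentations of the Koszul dual and performs two successive changes of generators before comparing dimensions. We keep only the dimension count. Signed weights on $\mathcal Q$ reduce the rest to the fact that a positive number cannot be at most a negative one. These weights are an instance of the classical description of threshold graphs [CH77].

Section 1 deals with square permutations and Section 2 with operads. The two sections are independent.

*Note.* Words have pairwise distinct integer letters, and subwords need not be contiguous. Posets are finite. Operads are nonsymmetric and defined over an arbitrary field.

## 1. Square permutations

We first restrict the pattern involvement problem to convenient instances, and then reduce it to square recognition.

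### 1.1. Patterns and headed words

#### 1.1.1. Definitions

Two words $u$ and $v$ of the same length are *order-isomorphic* if $u_i<u_j$ is equivalent to $v_i<v_j$ for all $i,j$. An *occurrence* of $\sigma$ in $\pi$ is a subword of $\pi$ that is order-isomorphic to $\sigma$. Bose, Buss, and Lubiw [BBL98] proved that the following *pattern involvement problem* is NP-complete: given permutations $\sigma$ and $\pi$, decide whether $\sigma$ occurs in $\pi$.

A permutation $\mu$ is a *square* if its letters can be colored red and blue so that the red subword and the blue subword are order-isomorphic. In the language of [Gir17], this says that $\mu$ appears in a supershuffle $\nu\bullet\nu$. The *square detection problem* asks whether a given permutation is a square.

The *direct sum* $\tau_1\oplus\dots\oplus\tau_r$ is the concatenation of the permutations $\tau_i$, where the letters of $\tau_i$ are increased by $|\tau_1|+\dots+|\tau_{i-1}|$. These $r$ factors are its *blocks*.

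#### 1.1.2. Headed words

Call a nonempty word *headed* if its first letter is its greatest. This property is preserved by order-isomorphism.

**Lemma 1.1.1.** *A headed subword of a direct sum lies in a single block.*

*Proof.* Any letter taken from a later block would be greater than the first letter of the subword. ∎

**Lemma 1.1.2.** *The pattern involvement problem remains NP-complete when $\sigma$ and $\pi$ are both headed.*

*Proof.* Let $\hat\tau$ be the permutation $\tau$ preceded by the new letter $|\tau|+1$. An occurrence of $\sigma$ in $\pi$, preceded by the new letter of $\hat\pi$, is an occurrence of $\hat\sigma$ in $\hat\pi$. Conversely, deleting the first letter of an occurrence of $\hat\sigma$ in $\hat\pi$ leaves an occurrence of $\sigma$ in $\pi$. ∎

### 1.2. Hardness of square detection

#### 1.2.1. Construction

Let $\sigma$ and $\pi$ be headed permutations of sizes $k$ and $n$, and set $m:=2k+2n$. Denote by $A,B,C,D$ the four blocks of $\sigma\oplus\pi\oplus\pi\oplus\sigma$, and define the permutation

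$$\mu:=(m+2)\;A\;(m+1)\;B\;C\;D .$$

For instance, $\sigma=312$ and $\pi=4132$ give

$$\mu=\mathbf{16}\;\;\underbrace{\mathbf{3}\;\mathbf{1}\;\mathbf{2}}_{A}\;\;15\;\;\underbrace{7\;4\;6\;\mathbf{5}}_{B}\;\;\underbrace{\mathbf{11}\;\mathbf{8}\;\mathbf{10}\;9}_{C}\;\;\underbrace{14\;12\;13}_{D}.$$

The bold letters and the remaining letters both form words order-isomorphic to $83124756$.

**Proposition 1.2.1.** *The permutation $\mu$ is a square if and only if $\sigma$ occurs in $\pi$.*

*Proof.* Suppose that $\sigma$ occurs in $\pi$. Fix an occurrence, and let $\rho$ be the possibly empty permutation order-isomorphic to the rest of $\pi$. Each of $B$ and $C$ splits accordingly into a copy of $\sigma$ and a copy of $\rho$. Color $\mu$ as follows.

| | added letter | in $A$ | in $B$ | in $C$ | in $D$ |
|---|---|---|---|---|---|
| red | $m+2$ | $\sigma$ | $\rho$ | $\sigma$ | |
| blue | $m+1$ | | $\sigma$ | $\rho$ | $\sigma$ |

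Each colored word consists of its greatest letter followed by a copy of $\sigma\oplus\rho\oplus\sigma$. Hence $\mu$ is a square.

Conversely, suppose that $\mu$ splits into order-isomorphic red and blue words, each of length $n+k+1$. We may assume that $m+2$ is red. The red word is then headed, and so is the blue word. The blue word is longer than every block, so by Lemma 1.1.1 it is not a subword of $ABCD$. It therefore contains $m+1$, which is its greatest letter and hence its first. In particular, all of $A$ is red.

The letters in positions $2,\dots,k+1$ of the red word thus form $A$. The letters in the same positions of the blue word therefore form an occurrence $v$ of $\sigma$ in $BCD$. Since $\sigma$ is headed, Lemma 1.1.1 places $v$ inside one block. If this block were $D$, which has length $k$, then $v$ would end at the last letter of $\mu$. This is impossible, because $n\geq1$ blue letters follow $v$. So $v$ lies in $B$ or in $C$, and $\sigma$ occurs in $\pi$. ∎

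#### 1.2.2. Hardness

**Theorem 1.2.2** ([GV16]; [Gir17, Chapter 10, Section 3.2]). *The square detection problem for permutations is NP-complete.*

*Proof.* A coloring is a certificate that can be checked in polynomial time, so the problem is in NP. The permutation $\mu$ is computable in polynomial time, so Lemma 1.1.2 and Proposition 1.2.1 give NP-hardness. ∎

#### 1.2.3. A restricted version

Because the reduction adds so few letters, it also gives a stronger statement.

**Proposition 1.2.3.** *The square detection problem is NP-complete on permutations with no decreasing subword of length $7$.*

*Proof.* Jelínek and Kynčl [JK17] proved that pattern involvement is NP-complete when $\sigma$ has no decreasing subword of length $3$ and $\pi$ has none of length $4$. Build $\mu$ from $\hat\sigma$ and $\hat\pi$. A decreasing subword of $\mu$ meets at most one block, where it has at most four letters. With the two added letters, its length is at most six. ∎

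## 2. Thin forest posets and Koszul duality

After recalling the objects of [Gir16], we encode a thin forest poset by signed weights and check the duality directly on the defining relations.

### 2.1. Operads from posets

#### 2.1.1. The operads and their Koszul duals

Let $\mathcal Q$ be a poset with $n$ elements. A *comparable pair* is an ordered pair $(c,c')$ of comparable, possibly equal, elements. Its *bottom* is the smaller of the two in $\mathcal Q$.

The operad $\mathsf{As}(\mathcal Q)$ has one binary generator $\star_c$ for each $c\in\mathcal Q$. Its space of relations $\mathcal R(\mathcal Q)$ is spanned by the elements

$$\star_c\circ_1\star_{c'}-\star_\gamma\circ_2\star_\gamma
\qquad\text{and}\qquad
\star_\gamma\circ_1\star_\gamma-\star_c\circ_2\star_{c'},\tag{2.1}$$

where $(c,c')$ is a comparable pair with bottom $\gamma$. These lie in the arity $3$ component of the free operad, which has the $2n^2$ monomials $\star_c\circ_i\star_{c'}$ as a basis.

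The Koszul dual [GK94] $\mathsf{As}(\mathcal Q)^!$ has binary generators $\bar\star_c$. Its space of relations is the annihilator $\operatorname{Ann}\mathcal R(\mathcal Q)$ for the nondegenerate pairing

$$\langle\bar\star_b\circ_i\bar\star_{b'},\;\star_c\circ_j\star_{c'}\rangle=(-1)^{i-1}\,\delta_{ij}\,\delta_{bc}\,\delta_{b'c'}.\tag{2.2}$$

#### 2.1.2. Thin forest posets

A poset is a *thin forest poset* if its Hasse diagram is a forest, rooted at the minimal elements, in which every set of siblings has at most one member with children. The roots count as siblings.

We identify such a poset $\mathcal Q$ with $\{1,\dots,n\}$ through a *standard labeling*. This is a depth-first preorder that visits the sibling with children last. The symbols $<$ and $\leq$ always refer to the order of numbers.

The *dual* $\mathcal Q^\perp$ has the same elements, and $a\prec_{\mathcal Q^\perp}c$ holds when $a<c$ and $a,c$ are incomparable in $\mathcal Q$. Thus two distinct elements are comparable in exactly one of $\mathcal Q$ and $\mathcal Q^\perp$. The map of [Gir17, Chapter 6, Section 3.2] is given on generators by

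$$\phi(\star_b):=\sum_{a\preccurlyeq_{\mathcal Q^\perp}b}\;\;\sum_{c\succcurlyeq_{\mathcal Q}a}\bar\star_c .\tag{2.3}$$

### 2.2. Duality through weights

#### 2.2.1. Weights

Let $\mathcal Q$ be a thin forest poset. Define the rational *weight* $w(a)$ as $-1/a$ if $a$ has children in $\mathcal Q$, and as $1/a$ otherwise. The weights are pairwise distinct.

**Lemma 2.2.1.** *Let $a<c$.*

1. *If $w(a)<0$, then $a\prec_{\mathcal Q}c$, $\;w(a)<w(c)$, and $w(a)+w(c)<0$.*
2. *If $w(a)>0$, then $a\prec_{\mathcal Q^\perp}c$, $\;w(a)>w(c)$, and $w(a)+w(c)>0$.*

*Proof.* If $a$ has children, then $a$ and each of its ancestors is visited last among its siblings. Every later element is then a descendant of $a$. If $a$ has no children, the only other elements comparable with it are its ancestors, which come earlier. The inequalities follow from $|w(c)|<|w(a)|$. ∎

In particular, the elements below $c$ in $\mathcal Q^\perp$ are the earlier elements of positive weight, and they form a chain. So $\mathcal Q^\perp$ is a forest in which each set of siblings is an interval of integers, and only the last member of this interval can have children. Hence $\mathcal Q^\perp$ is a standardly labeled thin forest poset, and $\mathcal Q^{\perp\perp}=\mathcal Q$.

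Set $M(b,c):=1$ if $w(b)\leq w(c)$, and $M(b,c):=0$ otherwise.

**Lemma 2.2.2.** *For every $b$, we have $\phi(\star_b)=\sum_c M(b,c)\,\bar\star_c$.*

*Proof.* The coefficient of $\bar\star_c$ in (2.3) counts the elements $a$ with $a\preccurlyeq_{\mathcal Q^\perp}b$ and $a\preccurlyeq_{\mathcal Q}c$. If such an $a$ were smaller than both $b$ and $c$, its weight would be both positive and negative. The only candidate is therefore $a=\min(b,c)$. It qualifies exactly when $b=c$, or $b\prec_{\mathcal Q}c$, or $c\prec_{\mathcal Q^\perp}b$. By Lemma 2.2.1, this means $w(b)\leq w(c)$. ∎

**Lemma 2.2.3.** *Let $(b,b')$ be a comparable pair of $\mathcal Q^\perp$ with bottom $\beta$, and let $(c,c')$ be a comparable pair of $\mathcal Q$ with bottom $\gamma$. Then*

$$M(b,c)\,M(b',c')=M(\beta,\gamma).$$

*Proof.* By Lemma 2.2.1, $w(\beta)=\max(w(b),w(b'))$ and $w(\gamma)=\min(w(c),w(c'))$. This gives the identity when $b=b'$ or $c=c'$. Otherwise,

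$$w(b)+w(b')>0>w(c)+w(c'),$$

so both sides are zero. ∎

#### 2.2.2. Isomorphism

**Theorem 2.2.4** ([Gir16]; [Gir17, Chapter 6, Section 3.2]). *For every thin forest poset $\mathcal Q$, the map (2.3) extends uniquely to an operad isomorphism $\mathsf{As}(\mathcal Q^\perp)\to\mathsf{As}(\mathcal Q)^!$.*

*Proof.* The matrix $M$ is unitriangular when the elements are sorted by weight. By Lemma 2.2.2, $\phi$ therefore extends uniquely to an isomorphism of free operads. It remains to show that $\phi(\mathcal R(\mathcal Q^\perp))=\operatorname{Ann}\mathcal R(\mathcal Q)$.

Each element of (2.1) is a $\circ_1$-monomial minus a $\circ_2$-monomial, indexed by two comparable pairs with the same bottom. Take such an element $r$ for $\mathcal Q^\perp$, with bottom $\beta$, and such an element $s$ for $\mathcal Q$, with bottom $\gamma$. By (2.2) and Lemma 2.2.3, the $\circ_1$-monomials contribute $M(\beta,\gamma)$ to $\langle\phi(r),s\rangle$ and the $\circ_2$-monomials contribute $-M(\beta,\gamma)$. Hence $\phi(\mathcal R(\mathcal Q^\perp))\subseteq\operatorname{Ann}\mathcal R(\mathcal Q)$.

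Let $e(\mathcal Q)$ be the number of comparable pairs $(c,c')$ with $c\neq c'$. These pairs give $2e(\mathcal Q)$ elements in (2.1), each containing a monomial found in no other. The pairs $(c,c)$ give $n$ further elements with disjoint supports. Thus $\dim\mathcal R(\mathcal Q)=n+2e(\mathcal Q)$, and likewise for $\mathcal Q^\perp$. Since $e(\mathcal Q)+e(\mathcal Q^\perp)=n(n-1)$, the two dimensions add up to $2n^2$. The inclusion is therefore an equality. ∎

## Concluding remarks

The square root produced in Proposition 1.2.1 contains the permutation $\rho$, which depends on the chosen occurrence of $\sigma$. Our reduction therefore does not address the question, raised in [Gir17], of the complexity of checking a prescribed square root. It is also natural to ask how far the length $7$ in Proposition 1.2.3 can be lowered.
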